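\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\IR}{\mathsf{I\hskip-1pt R}}
\newcommand{\R}{\mathsf R}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\vA}{\vec{\mathcal A}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\tw}{\mathrm{tw}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Isometric Ramsey numbers are singly exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a graph on $2^{O(n^8)}$ vertices, every orientation of which contains a distance-preserving copy of every acyclic digraph on $n$ vertices. This solves a problem of Banakh, Idzik, Pikhurko, Protasov and Pszczo\l a. More generally, we obtain a singly exponential bound in the theorem of Dellamonica and R\"odl on monochromatic isometric copies of graphs in edge colorings. For three or more colors the exponent must be at least quadratic in $n$, whereas for induced copies it is known to be linear. For colorings of $t$-cliques with $t\ge3$ and at least four colors, we determine the isometric Ramsey number up to the constant at the top of the tower.
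\end{abstract}
\maketitle

\section{Introduction}

This paper is about the size of graphs in which an isometric copy of a given graph or digraph cannot be avoided. Dellamonica and R\"odl \cite{DR} proved that for every connected graph $H$ some finite graph contains a monochromatic isometric copy of $H$ in each coloring of its edges with two colors. Banakh, Idzik, Pikhurko, Protasov and Pszczo\l a \cite{BIPPP} deduced the analogous statement for orientations, and asked for a reasonable bound on the number of vertices.

We begin with the terminology. All graphs are finite and simple, $|G|$ is the number of vertices of a graph $G=(V_G,E_G)$, and $d_G$ is its path metric, which is infinite between different components. Distances in a digraph are measured in the underlying graph. We put $[n]=\{1,\dots,n\}$. An {\em isometric embedding} of $H$ into $G$ is a map $f:V_H\to V_G$ with $d_G(f(u),f(v))=d_H(u,v)$ for all $u,v\in V_H$. Its image is, in particular, an induced copy of $H$.

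As in \cite{BIPPP}, the arrow $G\Ra\vec H$ means that the digraph $\vec H$ has an isometric embedding, respecting the directions of edges, into each orientation of $G$. Let $\vA_n$ be the family of acyclic digraphs on $n$ vertices. Its {\em isometric Ramsey number} $\IR(\vA_n)$ is the least order of a graph $G$ such that $G\Ra\vec H$ for all $\vec H\in\vA_n$.

A {\em $t$-clique} is a set of $t$ pairwise adjacent vertices. We write $G\Ra(H)^t_k$ if for each coloring of the $t$-cliques of $G$ with $k$ colors there is an isometric embedding of $H$ into $G$ under which all $t$-cliques of $H$ get the same color. If $V_G$ and $V_H$ are linearly ordered and the embedding can always be chosen increasing, then we write $G\Ra(H,<)^t_k$. Let $\IR^t_k(n)$ be the least order of a graph $G$ such that $G\Ra(H)^t_k$ for all connected graphs $H$ on $n$ vertices, and let $\IR^t_k(n,<)$ be the corresponding number for ordered graphs. The classical Ramsey number $\R^t_k(n)$ is the least $R$ such that each $k$-coloring of the $t$-subsets of $[R]$ is constant on the $t$-subsets of some $n$-set. Taking $H$ complete, we see that
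$$\R^t_k(n)\le\IR^t_k(n)\le\IR^t_k(n,<).$$

These numbers are finite by \cite{DR} or by Ne\v set\v ril's Ramsey theorem for metric spaces \cite{Nes}. Both proofs use iterated amalgamation. Ma\v sulovi\'c \cite{Mas} derived Ne\v set\v ril's theorem from the Graham--Rothschild Theorem, for which Shelah \cite{She} gave primitive recursive bounds. To our knowledge, not even a tower of fixed height was known as an upper bound for $\IR(\vA_n)$ or $\IR^2_2(n)$. Good estimates existed for special families: $n^{2n+o(n)}$ for oriented trees \cite{BIPPP}, and $2^{O(n^3\ln n)}$ for acyclic orientations of the $n$-cycle, due to Cavalar \cite{Cav}. For induced copies, Arag\~ao, Campos, Dahia, Filipe and Marciano \cite{ACDFM} proved the bound $2^{O(n)}$ for every fixed number of colors; see also \cite{DS}. The trees and cycles above were found in sparse random graphs. Such hosts do not work in general, since a random graph that forces a monochromatic triangle has bounded diameter.

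In Section~\ref{s:upper} we prove that
$$2^{(n-1)/2}\le\IR(\vA_n)\le 2^{O(n^8)},$$
which solves the problem posed in \cite[Remark 2.4]{BIPPP}. This is Theorem~\ref{t:acyclic}. It follows from Theorem~\ref{t:edges}, according to which, for every fixed $k$,
$$\IR^2_k(n,<)\le 2^{O(n^8)}\quad\mbox{and}\quad\IR^2_k(n)\le 2^{O(n^6\ln^2n)}.$$
The host graphs are explicit. In Theorem~\ref{t:cliques} we show that for $t\ge3$ and $k\ge4$ the number $\IR^t_k(n)$ is a tower of height $t$ with $\Theta(n)$ on top, just like $\R^t_k(n)$. Finally, in Section~\ref{s:lower} we prove that $\IR^2_k(n)\ge2^{kn^2/200}$ for $k\ge3$ and large $n$. Hence the bound of \cite{ACDFM} fails for isometric copies, and a superlinear exponent is really needed.

The upper bounds come from Theorem~\ref{t:main}, which bounds isometric Ramsey numbers in terms of classical ones. We apply Ramsey's Theorem inside a random clique of the host and get a monochromatic copy of $H$ in which all distances are equal to $1$. Then we restore the correct distances from one vertex of $H$ at a time, without changing the colors. The tool for this is built in Section~\ref{s:group}. It is a pair of random sequences in a matrix group. One is always a clique and the other is almost always a geodesic, but conditions on consecutive terms can hardly tell them apart.

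\section{Flat and free sequences in a matrix group}\label{s:group}

Throughout this section $q$ is a prime, $D$ is a positive integer, $\F$ is the field with $q$ elements, and $\M_\ell$ is the set of $\ell\times\ell$ matrices over $\F$. Let $\Gamma=\Gamma_{q,D}$ be the multiplicative group of all $4\times4$ matrices over the ring $\F[x]/(x^{D+1})$ that have the form
$$g=I+xB_1+\dots+x^DB_D,\qquad B_1,\dots,B_D\in\M_4.$$
Thus $|\Gamma|=q^{16D}$. The {\em degree} $\deg g$ is the largest $i$ with $B_i\ne0$, and $\deg I=0$. Our choice of $\Gamma$ is inspired by the use of matrix groups over polynomial rings in the high-dimensional expanders of Lubotzky, Samuels and Vishne \cite{LSV} and of Kaufman and Oppenheim \cite{KO}. We shall not need any result from that theory.

Two elements $g,h\in\Gamma$ are called {\em close} if $g^{-1}h=I+xA$ for some $A\in\M_4$ with $A^2=0$. This relation is reflexive. It is also symmetric, because $(I+xA)^{-1}=I-xA$ when $A^2=0$. A sequence $\gamma=(\gamma_0,\dots,\gamma_D)$ in $\Gamma$ is called {\em straight} if $\deg(\gamma_0^{-1}\gamma_i)=i$ for all $i\le D$.

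\begin{lemma}\label{l:degree}
Let $\gamma$ be straight, and let $h_0=\gamma_0,h_1,\dots,h_\ell=\gamma_i$ be elements of $\Gamma$ such that $h_{j-1}$ and $h_j$ are close for all $j\in[\ell]$. Then $\ell\ge i$.
\end{lemma}

\begin{proof}
The element $\gamma_0^{-1}\gamma_i$ has degree $i$ and is a product of $\ell$ elements of degree at most $1$.
\end{proof}

Given $M\in\M_2$ and $\alpha,\beta\in\F$, define the column vectors
$$\mathbf a=\begin{pmatrix}1\\ \alpha\end{pmatrix},\quad
\mathbf b=\begin{pmatrix}1\\ \beta\end{pmatrix},\quad
\mathbf u=\begin{pmatrix}\mathbf a\\ M\mathbf a\end{pmatrix},\quad
\mathbf v=\begin{pmatrix}-M^{T}\mathbf b\\ \mathbf b\end{pmatrix}$$
and the matrix $A(M,\alpha,\beta)=\mathbf u\mathbf v^T\in\M_4$. The vectors $\mathbf u,\mathbf v\in\F^4$ are non-zero. If $\mathbf a',\mathbf u'$ correspond to another triple $(M',\alpha',\beta')$, then
\begin{equation}\label{e:product}
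\mathbf v^T\mathbf u'=\mathbf b^T(M'-M)\mathbf a'.
\end{equation}
In particular, $A(M,\alpha,\beta)A(M,\alpha',\beta')=0$ for all $\alpha,\beta,\alpha',\beta'$.

Now choose $\gamma_0\in\Gamma$, $M_1,\dots,M_D\in\M_2$ and $\alpha_1,\beta_1,\dots,\alpha_D,\beta_D\in\F$ uniformly and independently at random. For $p\in[D]$ let $\gamma^{(p)}=(\gamma_0,\dots,\gamma_D)$ be the random sequence given by
$$\gamma_i=\gamma_{i-1}(I+xA_i),\qquad
A_i=\begin{cases}A(M_1,\alpha_i,\beta_i)&\mbox{if $i\le p$},\\ A(M_i,\alpha_i,\beta_i)&\mbox{if $i>p$}.\end{cases}$$
A random sequence is called {\em flat} if it is distributed as $\gamma^{(D)}$, and {\em free} if it is distributed as $\gamma^{(1)}$. So a flat sequence uses the same matrix $M_1$ in all steps, and a free sequence uses a new matrix in each step.

\begin{lemma}\label{l:flatfree}
Any two terms of a flat sequence are close. A free sequence is straight with probability at least $1-D/q$.
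\end{lemma}

\begin{proof}
In a flat sequence all products $A_iA_j$ vanish. Hence for $i<j$ we have $\gamma_i^{-1}\gamma_j=I+x(A_{i+1}+\dots+A_j)$, and the matrix in parentheses has square zero.

In a free sequence write $A_i=\mathbf u_i\mathbf v_i^T$. The element $\gamma_0^{-1}\gamma_i$ has degree at most $i$, and its coefficient at $x^i$ equals
$$A_1\cdots A_i=\Big(\prod_{j=1}^{i-1}\mathbf v_j^T\mathbf u_{j+1}\Big)\,\mathbf u_1\mathbf v_i^T .$$
Since $\mathbf u_1\mathbf v_i^T\neq0$, the sequence is straight unless $\mathbf v_j^T\mathbf u_{j+1}=0$ for some $j<D$. By (\ref{e:product}), the scalar $\mathbf v_j^T\mathbf u_{j+1}$ is the sum of the upper left entry of $M_{j+1}$ and a quantity independent of this entry. Therefore it vanishes with probability $1/q$.
\end{proof}

The next lemma, a spectral estimate of the usual expander mixing type, says that the outcome of one step carries little information about the matrix $M$. All expectations in it are taken with respect to uniform distributions.

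\begin{lemma}\label{l:mixing}
Let $\varphi:\M_4\to[0,1]$ be any function, and put $\Phi(M)=\E_{\alpha,\beta}\,\varphi(A(M,\alpha,\beta))$ and $\bar\Phi=\E_M\Phi(M)$. Then
$$\E_M|\Phi(M)-\bar\Phi|\le\sqrt{2/q}.$$
\end{lemma}

\begin{proof}
For $Y,M\in\M_2$ let $\langle Y,M\rangle=\sum_{i,j}Y_{ij}M_{ij}$. For a function $f$ on $\M_2$ let $\hat f(Y)=\E_Mf(M)e^{-2\pi\mathrm i\langle Y,M\rangle/q}$ be its Fourier transform. Put
$$\varphi_{\alpha\beta}(M)=\varphi(A(M,\alpha,\beta))\quad\mbox{and}\quad Z_{\alpha\beta}=\begin{pmatrix}\alpha\beta&-\beta\\ -\alpha&1\end{pmatrix}.$$
We have $Z_{\alpha\beta}\mathbf a=0$ and $Z_{\alpha\beta}^T\mathbf b=0$, so $\varphi_{\alpha\beta}(M+Z_{\alpha\beta})=\varphi_{\alpha\beta}(M)$ for all $M$. It follows that $\hat\varphi_{\alpha\beta}(Y)=0$ unless
\begin{equation}\label{e:zero}
\langle Y,Z_{\alpha\beta}\rangle=\alpha(Y_{11}\beta-Y_{21})+(Y_{22}-Y_{12}\beta)=0.
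\end{equation}
Let $Y\ne0$. The two expressions in parentheses vanish together for at most one $\beta$, and for any other $\beta$ at most one $\alpha$ satisfies (\ref{e:zero}). So (\ref{e:zero}) holds for at most $2q$ of the $q^2$ pairs $(\alpha,\beta)$. By the Cauchy--Schwarz inequality,
$$|\hat\Phi(Y)|^2=|\E_{\alpha,\beta}\,\hat\varphi_{\alpha\beta}(Y)|^2\le\tfrac2q\,\E_{\alpha,\beta}|\hat\varphi_{\alpha\beta}(Y)|^2.$$
Summing over $Y\ne0$ and using Parseval's identity twice, we obtain
$$\E_M|\Phi(M)-\bar\Phi|^2=\sum_{Y\ne0}|\hat\Phi(Y)|^2\le\tfrac2q\,\E_{\alpha,\beta}\E_M\,\varphi_{\alpha\beta}(M)^2\le\tfrac2q.$$
One more application of the Cauchy--Schwarz inequality completes the proof.
\end{proof}

A set $\mathcal E\subset\Gamma^{D+1}$ is called {\em local} if there are sets $E_1,\dots,E_D\subset\Gamma\times\Gamma$ such that
$$\mathcal E=\{\gamma:(\gamma_{i-1},\gamma_i)\in E_i\mbox{ for all }i\in[D]\}.$$

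\begin{proposition}\label{p:straighten}
Let $\gamma$ be a flat sequence and $\gamma'$ a free one. For every local set $\mathcal E$,
$$\Prob\{\gamma'\in\mathcal E\mbox{ and $\gamma'$ is straight}\}\ge\Prob\{\gamma\in\mathcal E\}-\frac{3D}{\sqrt q}.$$
\end{proposition}

\begin{proof}
We claim that for $2\le p\le D$,
\begin{equation}\label{e:hybrid}
\big|\Prob\{\gamma^{(p)}\in\mathcal E\}-\Prob\{\gamma^{(p-1)}\in\mathcal E\}\big|\le\sqrt{2/q}.
\end{equation}
The two sequences have the same terms $\gamma_0,\dots,\gamma_{p-1}$, which are determined by $\gamma_0$, $M_1$ and the pairs $(\alpha_i,\beta_i)$ with $i<p$. Let $\eta$ be the indicator of the event that $(\gamma_{i-1},\gamma_i)\in E_i$ for all $i<p$.

For $g\in\Gamma$ and $A\in\M_4$ consider the random elements
$$h_{p-1}=g,\quad h_p=g(I+xA),\quad h_i=h_{i-1}\big(I+xA(M_i,\alpha_i,\beta_i)\big)\mbox{ \ for }p<i\le D.$$
Let $\varphi_g(A)$ be the probability that $(h_{i-1},h_i)\in E_i$ for all $i\ge p$. Define $\Phi_g$ and $\bar\Phi_g$ from $\varphi_g$ as in Lemma~\ref{l:mixing}. Step $p$ uses the matrix $M_1$ in $\gamma^{(p)}$, and the independent matrix $M_p$ in $\gamma^{(p-1)}$. Hence
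$$\Prob\{\gamma^{(p)}\in\mathcal E\}=\E\big[\eta\,\Phi_{\gamma_{p-1}}(M_1)\big]\quad\mbox{and}\quad\Prob\{\gamma^{(p-1)}\in\mathcal E\}=\E\big[\eta\,\bar\Phi_{\gamma_{p-1}}\big],$$
and the left side of (\ref{e:hybrid}) is at most $\E|\Phi_{\gamma_{p-1}}(M_1)-\bar\Phi_{\gamma_{p-1}}|$.

The element $\gamma_0$ is uniform in the group $\Gamma$ and independent of all other choices. Consequently, $\gamma_{p-1}$ is uniform conditionally on any value of $M_1$, which means that $\gamma_{p-1}$ and $M_1$ are independent. So we may condition on $\gamma_{p-1}=g$ and apply Lemma~\ref{l:mixing} to $\varphi_g$. This proves (\ref{e:hybrid}).

Adding the inequalities (\ref{e:hybrid}) gives $\Prob\{\gamma'\in\mathcal E\}\ge\Prob\{\gamma\in\mathcal E\}-D\sqrt{2/q}$. By Lemma~\ref{l:flatfree}, the requirement of straightness costs at most $D/q$ more.
\end{proof}

\section{Monochromatic isometric copies of connected graphs}\label{s:main}

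In this section we reduce isometric Ramsey numbers to classical ones. Before a monochromatic clique can be stretched, its vertices must be matched with those of $H$. The matchings have to be prepared before the coloring is known, and for this we use a variant of perfect hash families.

Let $2\le n\le m\le R$. A family of maps $\lambda_1,\dots,\lambda_r:[R]\to[n]$ is called {\em $m$-complete} if for every $m$-element set $S\subset[R]$ there are $s\in[r]$ and $i_1,\dots,i_n\in S$ such that $\lambda_s(i_v)=v$ for all $v\in[n]$. If we can always have $i_1<\dots<i_n$, then the family is called {\em monotonically $m$-complete}. The following lemma is proved by the standard random construction (cf.~\cite{FK}).

\begin{lemma}\label{l:hash}
Let $2\le n\le m\le R$. An $m$-complete family of $r$ maps $[R]\to[n]$ exists in each of the following cases:
\begin{enumerate}
\item $m=2n^2$ and $r\ge8n\ln R$;
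\item $m=\lceil2n\ln n\rceil$ and $r\ge8n\ln R$;
\item $m=n$ and $r\ge e^nn\ln R$.
\end{enumerate}
In the first case the family can be chosen monotonically $m$-complete.
\end{lemma}

\begin{proof}
Choose all values $\lambda_s(i)$ uniformly and independently. Let $\varepsilon$ be the probability that a given map $\lambda_s$ fails to provide the required elements $i_1,\dots,i_n$ in a given $m$-set $S$. Since $\binom Rm<R^m$, it suffices to check that $\varepsilon^r\le R^{-m}$.

In the first case we read $S$ in increasing order, waiting for the value $1$, then for the value $2$, and so on cyclically. Each element brings the awaited value with probability $1/n$, independently of the past. Failure implies that fewer than $n$ elements do so, while the expected number is $m/n=2n$. The Chernoff bound \cite[Appendix A]{AS} gives $\varepsilon\le e^{-m/(8n)}$.

In the second case $\varepsilon\le n(1-\frac1n)^m\le ne^{-m/n}\le e^{-m/(2n)}$. In the third case $\varepsilon=1-n!/n^n\le\exp(-e^{-n})$. Each time the assumption on $r$ yields $\varepsilon^r\le R^{-m}$.
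\end{proof}

We come to the main result of the paper.

\begin{theorem}\label{t:main}
Let $k,t,n\ge2$, $m\ge n$, $m>t$ and $1\le D\le n$, and put $R=\R^t_k(m)$. Suppose that there is an $m$-complete family of $r$ maps $[R]\to[n]$. Then there is a graph $G$ with
$$|G|\le R^{105Dn^2r}$$
such that $G\Ra(H)^t_k$ for every connected graph $H$ with $n$ vertices and diameter at most $D$. If the family is monotonically $m$-complete, then $V_G$ has a linear order such that $G\Ra(H,<)^t_k$ for every such $H$ and every linear order on $V_H$.
\end{theorem}

\begin{proof}
We have $R\ge m\ge\max\{n,3\}$. Also $R>k$, since otherwise we could color each $t$-subset of $[R]$ by its least element and get no monochromatic $m$-set. Thus $(3DnkR^n)^2<R^{2n+8}\le R^{6n}$. By Bertrand's postulate there is a prime $q$ with $R^{6n}<q\le2R^{6n}\le R^{13n/2}$. It satisfies
\begin{equation}\label{e:q}
n\cdot\frac{3D}{\sqrt q}<\frac1{kR^n}.
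\end{equation}

Let $\Gamma=\Gamma_{q,D}$ and $J=[r]\times[n]$. Define the graph $G$ on the set
$$V_G=[R]\times\Gamma^J$$
by joining $(i,g)$ and $(i',g')$ if and only if $i\ne i'$ and the elements $g(s,w)$ and $g'(s,w)$ are close for all $(s,w)\in J$. Then
$$|G|=Rq^{16Dnr}\le R^{1+104Dn^2r}\le R^{105Dn^2r}.$$
Order $V_G$ according to the first coordinate, breaking ties arbitrarily.

Fix the family $\lambda_1,\dots,\lambda_r$, a $k$-coloring of the $t$-cliques of $G$, and a connected graph $H$ of diameter at most $D$ with $V_H=[n]$. In the ordered case we number the vertices of $H$ in increasing order.

By an {\em array} we mean a family $(\gamma^{s,w})_{(s,w)\in J}$ of sequences $\gamma^{s,w}\in\Gamma^{D+1}$. Every array determines vertices $z_1,\dots,z_R$ of $G$ by the formula
$$z_i=(i,g_i),\qquad g_i(s,w)=\gamma^{s,w}_{\,d_H(w,\lambda_s(i))}.$$

First let the array consist of independent flat sequences. By Lemma~\ref{l:flatfree}, the vertices $z_1,\dots,z_R$ always form a clique in $G$. By the definition of $R$, there is an $m$-set $S\subset[R]$ such that all $t$-subsets of $\{z_i:i\in S\}$ have the same color $c$. By $m$-completeness, $S$ contains elements $i_1,\dots,i_n$ such that for some $\sigma\in[r]$,
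\begin{equation}\label{e:match}
\lambda_\sigma(i_v)=v\quad\mbox{for all }v\in[n].
\end{equation}
In the ordered case we also have $i_1<\dots<i_n$. The tuple $(c,i_1,\dots,i_n)$ depends on the random array, but it has at most $kR^n$ possible values. Fix a value taken with probability at least $1/(kR^n)$, and fix $\sigma$ satisfying (\ref{e:match}) for this value. From now on $c,i_1,\dots,i_n$ and $\sigma$ are not random.

For an arbitrary array define $f:V_H\to V_G$ by $f(v)=z_{i_v}$. Call the array {\em good} if $f$ maps each edge of $H$ to an edge of $G$, and each $t$-clique of $H$ to a $t$-clique of color $c$. For $0\le w\le n$ consider the random array with independent entries in which $\gamma^{\sigma,1},\dots,\gamma^{\sigma,w}$ are free and all other sequences are flat. Let $P_w$ be the probability that this array is good and the sequences $\gamma^{\sigma,1},\dots,\gamma^{\sigma,w}$ are straight. We have just seen that $P_0\ge1/(kR^n)$. We claim that
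\begin{equation}\label{e:step}
P_w\ge P_{w-1}-\frac{3D}{\sqrt q}\quad\mbox{for all }w\in[n].
\end{equation}

The entries other than $\gamma:=\gamma^{\sigma,w}$ have the same joint distribution in the definitions of $P_w$ and $P_{w-1}$. So it is enough to prove (\ref{e:step}) conditionally on their values. If one of $\gamma^{\sigma,1},\dots,\gamma^{\sigma,w-1}$ is not straight, then both conditional probabilities vanish. Otherwise, let $\mathcal E$ be the set of those $\gamma$ for which the array is good.

By (\ref{e:match}), the vertex $f(v)$ depends on $\gamma$ only through the term $\gamma_{d_H(w,v)}$. If $K$ is an edge or a $t$-clique of $H$, then the distances from $w$ to the vertices of $K$ differ by at most $1$. Hence they all belong to $\{j-1,j\}$ for some $j\in[D]$, and the requirement on $f(K)$ is a condition on the pair $(\gamma_{j-1},\gamma_j)$ alone. This shows that $\mathcal E$ is local, and (\ref{e:step}) follows from Proposition~\ref{p:straighten}.

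By (\ref{e:q}) and (\ref{e:step}) we have $P_n>0$. So there is a good array in which all the sequences $\gamma^{\sigma,1},\dots,\gamma^{\sigma,n}$ are straight. Let us check that its map $f$ is isometric. Take $v,w\in V_H$ and put $j=d_H(w,v)$. Since $f$ preserves edges, $d_G(f(w),f(v))\le j$. On the other hand, the $(\sigma,w)$-coordinates of $f(w)$ and $f(v)$ are $\gamma^{\sigma,w}_0$ and $\gamma^{\sigma,w}_j$. Along any path in $G$, consecutive values of this coordinate are close. By Lemma~\ref{l:degree}, every path from $f(w)$ to $f(v)$ has length at least $j$.

Thus $f$ is an isometric embedding, and it sends all $t$-cliques of $H$ to cliques of color $c$. In the ordered case $f$ is increasing, because $f(v)$ has first coordinate $i_v$.
\end{proof}

\begin{remark}
The graph $G$ is given explicitly by the numbers $R,r,n,q,D$. The maps $\lambda_s$ and the random sequences serve only to find the copy of $H$.
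\end{remark}

\section{Upper bounds for isometric Ramsey numbers}\label{s:upper}

Here we combine Theorem~\ref{t:main} with known estimates of classical Ramsey numbers. We start with colorings of edges.

\begin{theorem}\label{t:edges}
There is an absolute constant $C$ such that for all $n,k\ge2$,
$$\IR^2_k(n,<)\le2^{C(k\ln k)^2n^8}\quad\mbox{and}\quad\IR^2_k(n)\le2^{C(k\ln k)^2n^6\ln^2n}.$$
\end{theorem}

\begin{proof}
Let $m=2n^2$ for the first bound and $m=\lceil2n\ln n\rceil$ for the second. In both cases $m>n$. Put $R=\R^2_k(m)$ and $r=\lceil8n\ln R\rceil\le9n\ln R$. Lemma~\ref{l:hash} and Theorem~\ref{t:main} with $D=n$ provide a suitable graph $G$ with
$$\ln|G|\le105n^3r\ln R\le945\,n^4\ln^2R.$$
It remains to use the Erd\H os--Szekeres bound $R\le k^{km}$ (see \cite{GRS}).
\end{proof}

To pass from colorings to orientations we use the doubling argument from the proof of \cite[Theorem 2.1]{BIPPP}.

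\begin{theorem}\label{t:acyclic}
There is an absolute constant $C$ such that for every positive integer $n$,
$$2^{(n-1)/2}\le\IR(\vA_n)\le2^{Cn^8}.$$
\end{theorem}

\begin{proof}
Erd\H os and Moser \cite{EM} showed that for $N<2^{(n-1)/2}$ some tournament on $N$ vertices has no transitive subtournament on $n$ vertices. Any graph on $N$ vertices can be oriented according to this tournament, which gives the lower bound.

For the upper bound let $G$ be an ordered graph witnessing the value of $\IR^2_2(2n,<)$. We first show that $G\Ra\vec H$ for every connected acyclic digraph $\vec H$ with at most $n$ vertices. Attaching pendant vertices preserves distances and acyclicity, so we may assume that $\vec H$ has exactly $n$ vertices. Form $\vec F$ from disjoint copies of $\vec H$ and of its reverse by joining them with a single directed edge. The digraph $\vec F$ is connected and acyclic, and both copies are isometric in it. Order its vertices so that all edges point upwards.

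Given an orientation of $G$, color each edge according to whether it points upwards or downwards. There is an increasing isometric embedding of the underlying graph of $\vec F$ whose edges all have one color. If they point upwards, then the first copy is mapped onto an isometric copy of $\vec H$. If they point downwards, then the second one is.

Now take $n$ disjoint copies of $G$, and embed the components of an arbitrary $\vec H\in\vA_n$ into different copies. This gives $\IR(\vA_n)\le n\cdot\IR^2_2(2n,<)$, and Theorem~\ref{t:edges} applies.
\end{proof}

For larger cliques our estimate is sharp in a stronger sense. Define the tower function by $\tw_1(y)=y$ and $\tw_{t+1}(y)=2^{\tw_t(y)}$. For fixed $t\ge3$ and $k\ge2$, Erd\H os and Rado \cite{ER} proved that $\R^t_k(n)\le\tw_t(O(n))$. For $k\ge4$ the stepping-up lemma of Erd\H os and Hajnal gives $\R^t_k(n)\ge\tw_t(\Omega(n))$; see \cite[\S4.7]{GRS}.

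\begin{theorem}\label{t:cliques}
For all $n>t\ge2$ and $k\ge2$,
$$\R^t_k(n)\le\IR^t_k(n)\le\exp\big(210\,e^nn^4\ln^2\R^t_k(n)\big).$$
Consequently, for fixed $t\ge3$ and $k\ge2$ we have $\IR^t_k(n)\le\tw_t(O(n))$, and for $k\ge4$ we have $\IR^t_k(n)=\tw_t(\Theta(n))$.
\end{theorem}

\begin{proof}
The lower bound was noted in the Introduction. For the upper bound put $R=\R^t_k(n)$ and apply Lemma~\ref{l:hash}(3) and Theorem~\ref{t:main} with $m=D=n$ and $r=\lceil e^nn\ln R\rceil\le2e^nn\ln R$. If $t\ge3$, then $\ln R\le\tw_{t-1}(O(n))$, and this bound is at least exponential in $n$. Squaring it and multiplying by $210\,e^nn^4$ affects only the constant in $O(n)$.
\end{proof}

\begin{remark}
The full theorem of \cite{DR} allows one to color arbitrary $t$-sets of vertices, and makes the color depend only on the ordered metric space induced on the set. Our proof needs each colored set to lie in two consecutive spheres around any vertex, so it covers only cliques.
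\end{remark}

\begin{question}
For fixed $t$, does the full theorem of Dellamonica and R\"odl hold with a tower bound whose height is independent of $n$?
\end{question}

\section{A lower bound for three or more colors}\label{s:lower}

We finish by showing that a large clique and a large diameter together force a much larger host than either of them alone. We need the following well-known decomposition, obtained by the ball-growing method of Awerbuch \cite{Awe} (see Linial and Saks \cite{LS}). Its short proof is included.

\begin{lemma}\label{l:balls}
Let $G$ be a graph on $N\ge2$ vertices, let $\ell$ be a positive integer, and put $\theta=N^{1/\ell}$. Then $V_G$ can be partitioned into at most $\theta\ln N+1$ classes so that any two vertices in the same component of the subgraph induced by a class are at distance at most $2\ell-2$ in $G$.
\end{lemma}

\begin{proof}
Let $U\subset V_G$ be non-empty. Pick a vertex of $U$ and let $B_j$ be the ball of radius $j$ around it in the induced subgraph $G[U]$. Since $|B_0|=1$ and $|B_\ell|\le\theta^\ell$, we have $|B_{j+1}|\le\theta|B_j|$ for some $j<\ell$. Select $B_j$, delete $B_{j+1}$ from $U$, and repeat until nothing is left. No edge joins two of the selected balls, and their union contains at least a $1/\theta$ fraction of the original set $U$.

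Apply this to $V_G$ to get the first class, to the set of vertices outside the first class to get the second one, and so on. After $K$ rounds at most $Ne^{-K/\theta}$ vertices remain. This is less than $1$ for $K=\lfloor\theta\ln N\rfloor+1$.
\end{proof}

\begin{theorem}\label{t:lower}
Let $k\ge3$, and let $H$ be a connected graph of diameter $D$ containing an $\omega$-clique, where $\omega\ge3$. If $G\Ra(H)^2_k$, then
$$|G|\ge\Big(\frac{\R^2_{k-1}(\omega)-1}{D}\Big)^{D/4}.$$
\end{theorem}

\begin{proof}
Put $N=|G|$, $\ell=\lceil D/2\rceil$ and $\theta=N^{1/\ell}$. Let $V_1,\dots,V_K$ be the partition from Lemma~\ref{l:balls}. Suppose that $K<\R^2_{k-1}(\omega)$, and take a coloring of the pairs in $[K]$ with the colors $1,\dots,k-1$ that has no monochromatic $\omega$-set. Give each edge of $G$ between $V_i$ and $V_j$, for $i\ne j$, the color of $\{i,j\}$. Give the color $k$ to all edges inside the classes.

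None of the first $k-1$ colors contains an $\omega$-clique. Every connected subgraph of color $k$ has diameter at most $2\ell-2<D$ in the metric of $G$. So there is no monochromatic isometric copy of $H$, a contradiction. Therefore
$$\R^2_{k-1}(\omega)-1\le K-1\le\theta\ln N=\ell\theta\ln\theta\le D\theta^2.$$
Since $N=\theta^\ell\ge(\theta^2)^{D/4}$, the theorem follows.
\end{proof}

\begin{corollary}\label{c:lower}
There is $n_0$ such that $\IR^2_k(n)\ge2^{kn^2/200}$ for all $k\ge3$ and $n\ge n_0$.
\end{corollary}

\begin{proof}
Let $H$ be a clique on $\omega=\lceil n/2\rceil$ vertices with a pendant path of length $\lfloor n/2\rfloor$. Its diameter satisfies $n/2\le D\le n$. By the bound $\R^2_2(\omega)>2^{\omega/2}$ of Erd\H os \cite{Erd}, we have $\R^2_2(\omega)-1\ge2^{n/5}$ for large $n$. The lexicographic product of $\lfloor(k-1)/2\rfloor\ge k/4$ extremal $2$-colorings, with disjoint pairs of colors, shows that $\R^2_{k-1}(\omega)-1\ge2^{kn/20}$. For large $n$ we also have $D\le2^{kn/100}$. Now Theorem~\ref{t:lower} gives $\IR^2_k(n)\ge(2^{kn/25})^{n/8}$.
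\end{proof}

So for each fixed $k\ge3$ the logarithm of $\IR^2_k(n)$ lies between $\Omega(n^2)$ and $O(n^6\ln^2n)$. We have not determined the correct exponent. The proof of Theorem~\ref{t:lower} needs the third color, and we have no analogue of it for two colors or for orientations.

\begin{question}
Is $\IR^2_3(n)=2^{n^{2+o(1)}}$? Are the numbers $\IR^2_2(n)$ and $\IR(\vA_n)$ bounded by $2^{O(n)}$?
\end{question}

\end{document}
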